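\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\boldsymbol p}
\newcommand{\q}{\boldsymbol q}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\spr}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{^{\top}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
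\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{A.\arabic{proposition}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\title{A short proof of the splitting theorem\\ for a model of multiple resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rudnev and Ten on
separatrix splitting for a toroidal pendulum coupled with $n$ rotators. The
splitting is described by a function on the $n$-torus with Fourier coefficients
$O(e^{-\rho|k\cdot\omega|-|k|\sigma})$, and there are at least $2n+2$ homoclinic
orbits. No normal form is constructed. Small divisors occur only in one equation
for a map of the $n$-torus. The whiskers, the isotropic cylinders and the
coordinates in which the splitting is measured all come from the contraction
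principle. The non-resonance condition on the Lyapunov exponents turns out to be
unnecessary.
\end{abstract}

\section{Introduction and main result}

The purpose of this paper is to simplify the proof of the main theorem of Rudnev
and Ten \cite{RT}, which carries exponentially small upper bounds for separatrix
splitting over to a model of a resonance of multiplicity $1+m$.

Near such a resonance a convex near-integrable Hamiltonian system looks, after
scaling, like $n$ fast rotators weakly coupled to a natural system on $\T^{1+m}$,
where $\T=\R/2\pi\Z$. For $m=0$ the splitting is well understood. Eliasson
\cite{El} and Delshams and Guti\'errez \cite{DG} described it by a potential.
Sauzin \cite{Sa}, see also \cite{LMS}, \cite{RT0}, bounded that potential by
means of the Hamilton--Jacobi equation. For tori with two hyperbolic directions a
Melnikov theory is given in \cite{DGKP}. We know of no proof of the theorem below
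for $m\ge1$ other than that of \cite{RT}.

The model has coordinates $\q=(\varphi,x_0,\dots,x_m)\in\T^{n+1+m}$, momenta
$\p=(\iota,y_0,\dots,y_m)$, and Hamiltonian
\begin{equation}\label{model}
H_\mu=\spr{\omega}{\iota}+\frac12\sum_{j=1}^n\iota_j^2
+\frac12\sum_{i=0}^m\frac{y_i^2}{l_i^2}+U+\mu V(\q),\qquad
U=\sum_{i=0}^m l_i\Big(\prod_{j=i}^m\cos x_j-1\Big).
\end{equation}
Here $V$ is real-analytic, $0<l_0<\dots<l_m$, and for some $\vartheta>0$,
$\tau\ge n-1$,
\begin{equation}\label{dio}
|\spr{k}{\omega}|\ge\vartheta|k|^{-\tau},\qquad
k\in\Z^n\setminus\{0\},\quad |k|=|k_1|+\dots+|k_n|.
\end{equation}
We write $x=x_0$, $z=(x_1,\dots,x_m)$ and $X=(x,z)$. For $\mu=0$ the pendulum has
a hyperbolic equilibrium $X=0$, whose exponents are assumed to satisfy
\begin{equation}\label{gap}
\lambda_0>\max(\lambda_1,\dots,\lambda_m),\qquad
\lambda_j=l_j^{-1}\sqrt{l_0+\dots+l_j}.
\end{equation}
The equilibrium has a homoclinic orbit $\gamma$ with two branches, given by
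$z=0$, $\dot x=\lambda_0\psi(x)$, where $\psi(x)=2\sin(x/2)$. The upper branch is
parameterized by
\[
x(s)=4\arctan e^s,\qquad s(x)=\log\tan(x/4),\qquad \dot s=\lambda_0 .
\]
In the full phase space the equilibrium becomes an invariant $n$-torus and
$\gamma$ becomes a cylinder over it. The two whiskers of the torus intersect
along this cylinder. Near it they are graphs, with generating functions
$\cS^{u,s}_\gamma(x,z)$. The theorem says what becomes of this picture for
$\mu\ne0$. A manifold will be called invariant if the Hamiltonian vector field is
tangent to it.

Fix $\sigma_0,r_0>0$, $T_0\ge2$ and $\rho_0\in(0,\pi/2)$. Let $\B_r$ be the ball
of radius $r$ in $\C^m$, let $\T^n_\sigma$ be the strip $|\Im\varphi_j|<\sigma$,
and put
\begin{align*}
\Sigma_{T,\rho}&=4\arctan\big(\{\pm e^s:\ \Re s<T,\ |\Im s|<\rho\}
 \cup\{\zeta\in\C:\ |\zeta|<e^{T-2T_0}\}\big),\\
\hat\Pi_{T,\rho}&=\{s\in\C:\ |\Re s|<T,\ |\Im s|<\rho\}.
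\end{align*}
Thus $\Sigma_{T,\rho}$ is the semi-infinite bi-strip of \cite{RT}, seen in the
variable $x$ and with the point $x=0$ added. For $T\le T_0$, $\rho\le\rho_0$ it
is relatively compact in the strip $|\Re x|<2\pi$.

\begin{assumption}\label{ass}
Conditions \eqref{dio} and \eqref{gap} hold, and $V$ is holomorphic and bounded
by $1$ in $\T^n_{\sigma_0}\times\Sigma_{T_0,\rho_0}\times\B_{r_0}$.
\end{assumption}

Throughout, constants $c,c_0,c_1,C$ and those implied by $\lesssim$ and
$O(\cdot)$ depend only on $n,\tau,m,\sigma_0,T_0,\rho_0,r_0,l_0,\dots,l_m$. Given
$0<\sigma<\sigma_0$ and $0<\rho<\rho_0$, let
\[
T=T_0-1,\quad \delta=\sigma_0-\sigma,\quad \Delta=\min(\delta,\rho_0-\rho),\quad
\varsigma=\min(1,\vartheta)\,\delta^\tau,\quad
\hat\mu=\frac{|\mu|}{\varsigma^2\Delta}.
\]

\begin{theorem}\label{main}
There is $c_1>0$ such that the following holds under Assumption \ref{ass},
provided that
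\begin{equation}\label{small}
0<r\le c_1\Delta,\qquad |\mu|<(r\varsigma)^2 .
\end{equation}
\begin{enumerate}
\item $H_\mu$ has a partially hyperbolic invariant $n$-torus $\cT$ of energy
$O(\mu)$, on which the flow is conjugate to the linear flow with frequency
$\omega$. There are invariant isotropic $(n+1)$-dimensional cylinders $\cC^{u,s}$
and invariant Lagrangian manifolds $\cW^{u,s}$, with
$\cT\subset\cC^{u,s}\subset\cW^{u,s}$, lying in the unstable and the stable
manifold of $\cT$ respectively. The $\cW^{u,s}$ are the graphs of closed forms
$d\cS^{u,s}$, where
\[
\cS^{u,s}=\cS^{u,s}_\gamma(x,z)+\cS^{u,s}_\mu(\varphi,x,z),
\]
and $\cS^{u,s}_\mu$ are holomorphic and $O(\hat\mu)$ in
$\T^n_\sigma\times\Sigma_{T,\rho}\times\B_r$, with $\Re\varphi$ taken in a
fundamental domain. The cohomology classes $\xi^{u,s}\in\R^n$ of the two forms
coincide.

\item The distance between $\cW^u$ and $\cW^s$ is the exact form $d\cD$, where
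\begin{equation}\label{spl}
\cD(\varphi,x,z)=\cS^u(\varphi,x,z)-\cS^s(\varphi,x-2\pi,z)-8l_0^{3/2}.
\end{equation}
There is a real-analytic chart $(\varphi',x',z')$, holomorphic and
$O(\hat\mu)$-close to the identity for
$(\varphi',s(x'),z')\in\T^n_\sigma\times\hat\Pi_{T,\rho}\times\B_r$, in which
\begin{equation}\label{pde}
\lambda_0\psi(x')\frac{\partial\cD}{\partial x'}
+\Big\langle\omega,\frac{\partial\cD}{\partial\varphi'}\Big\rangle
+\spr{z'}{L'[\cD]}=0
\end{equation}
for a linear first order differential operator $L'$.

\item On that complex domain $\cD=\cD_\gamma(x',z')+O(\hat\mu)$, where
$\cD_\gamma=O(|z'|^2)$ is the function \eqref{spl} for $\mu=0$. The restriction
$\cD_0$ of $\cD$ to $z'=0$ is $O(\hat\mu)$, and there is a function $\fS$ on
$\T^n$ such that
\[
\cD_0=\fS(\alpha),\qquad \alpha=\varphi'-\omega\,s(x')/\lambda_0 .
\]

\item Every critical point of $\fS$ gives an orbit in $\cW^u\cap\cW^s$. Along the
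two branches of $\gamma$ together, $\cW^u$ and $\cW^s$ have at least $2n+2$
orbits in common, all biasymptotic to $\cT$.
\end{enumerate}
\end{theorem}

The $k$th Fourier coefficient of $\cD_0$ in $\varphi'$ is
$\fS_ke^{-i\spr{k}{\omega}s/\lambda_0}$, and it is $O(\hat\mu e^{-|k|\sigma})$ for
all $s\in\hat\Pi_{T,\rho}$. Letting $s\to\pm i\rho$ we obtain the splitting
estimate.

\begin{corollary}
For $k\in\Z^n\setminus\{0\}$ one has
$|\fS_k|\lesssim\hat\mu\,e^{-\rho|\spr{k}{\omega}|/\lambda_0-|k|\sigma}$.
\end{corollary}

\noindent{\em Remark.} Theorem \ref{main} contains Theorem 1 of \cite{RT}. The
two statements differ as follows.

(a) We do not assume $\lambda_0\ne\sum_{j\ge1}k_j\lambda_j$ for integers
$k_j\ge0$. We also make the dependence of the $O(\mu)$ bounds on the parameters
explicit, through $\hat\mu$.

(b) The smallness condition in \cite{RT} is
$\mu<c_2(r\vartheta|\omega|^{-1}\delta^\tau)^2$, and the quantitative theorem
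behind it is stated with the normalization $|\omega|\ge1$. Since
$\vartheta\le|\omega|$, that condition with $c_2\le1$ implies ours.

(c) The formulae of \cite{RT} are those for $l_0=1$, when $\lambda_0=1$.

(d) In \cite{RT} the function $\cD$ itself is said to be $O(\mu)$. This has to be
read as in (iii). Already for $\mu=0$ the difference of the generating functions
contains the constant removed in \eqref{spl}, as well as a non-degenerate
quadratic form in $z$.

\medskip
\noindent{\em Remark.} The proof in \cite{RT} conjugates the Hamiltonian to a
normal form along a whole whisker. This takes a Newton scheme for canonical
transformations of a non-compact domain, with several function spaces and five
propositions on linear PDEs. The scheme is applied to the unperturbed system, to
each whisker, and once more to compare $\xi^u$ with $\xi^s$. For its convergence,
and for the chart in (ii), the reader is sent to \cite{RT0}.

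Here we use only the second order equation of motion and supremum norms. The torus
is found first, by an iteration for a single function $u:\T^n\to\R^n$ (Section
\ref{kam}). The whiskers and the cylinders solve one boundary value problem
without small divisors (Section \ref{pers}). They are attached to the same torus,
so their energies and cohomology classes agree automatically. The chart comes from
an explicit bounded right inverse of the transport operator (Section \ref{concl}).
Apart from the iteration for $u$, every nonlinear equation is solved by
Proposition \ref{fix}, which asks for a supremum bound and no Lipschitz estimate.
No KAM, invariant manifold or flow-box theorem is quoted.

\medskip
\noindent{\em Remark.} The ingredients have their own history. Persistence of
whiskered tori is due to Graff \cite{Gr}, and a proof that does not reduce the
normal dynamics to constant coefficients is in \cite{FLS}. Our iteration is the
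configuration space method of Moser, Salamon and Zehnder \cite{SZ}, \cite{LM}. An
operator close to the identity takes the place of a matrix in it, much as in de la
Llave's treatment of non-local equations \cite{Ll}. The whiskers are built by the
Lyapunov--Perron method. The use of a Riccati equation for transversality along
$\gamma$ is in \cite{RT} and is developed in \cite{DGP}. The characteristic vector
field and the idea of straightening it are Sauzin's \cite{Sa}. The count of
homoclinic orbits is Eliasson's \cite{El}.

\section{Unperturbed system analysis}\label{unp}

Let $G=\operatorname{diag}(1,\dots,1,l_0^2,\dots,l_m^2)$, $\nabla=G^{-1}\partial$
and $P=U+\mu V$. Hamilton's equations for \eqref{model} amount to
\begin{equation}\label{newton}
\ddot\q=-\nabla P(\q),\qquad \p=G\dot\q-(\omega,0),\qquad
H_\mu=\tfrac12\spr{G\dot\q}{\dot\q}+P(\q)-\tfrac12\spr{\omega}{\omega}.
\end{equation}
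We describe phase points by $(\q,\dot\q)$. Let $x^t$ be the flow of
$\dot x=\lambda_0\psi(x)$, so that $\tan(x^t/4)=e^{\lambda_0t}\tan(x/4)$. For real
$t\le0$ it maps each $\Sigma_{T,\rho}$ into itself, and on $\Sigma_{T_0,\rho_0}$
\begin{equation}\label{contr}
|x^t-\tilde x^t|\lesssim e^{\lambda_0t}|x-\tilde x|,\qquad
|x^t|\lesssim e^{\lambda_0t}|x| .
\end{equation}
For $\mu=0$ the variational equation along $X=(x^t,0)$ is diagonal:
\begin{equation}\label{var}
\ddot\eta_\varphi=0,\qquad \ddot\eta_j=Q_j(x^t)\eta_j,\qquad
Q_j(x)=l_j^{-2}(l_0\cos x+l_1+\dots+l_j),\quad 0\le j\le m.
\end{equation}
We abbreviate it to $\ddot\eta=Q(x^t)\eta$.

\begin{lemma}\label{lin}
The $j$th equation \eqref{var} has a solution $E_j(t)=e^{\lambda_jt}f_j(x^t)$,
where $f_j$ is even, holomorphic and without zeros in $|\Re x|<2\pi$, and positive
for real $x$. Put $\beta_j=\lambda_j+\lambda_0\psi f_j'/f_j$, so that
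$\dot E_j=\beta_j(x^t)E_j$. For $j\ge1$ the function
$B_j(x)=\beta_j(x)+\beta_j(x-2\pi)$ has no zeros in $0<\Re x<2\pi$, is positive
for real $x$, and satisfies
\begin{equation}\label{B}
\lambda_0\psi B_j'=-\big(\beta_j(x)-\beta_j(x-2\pi)\big)B_j .
\end{equation}
\end{lemma}

\begin{proof}
The variable $\chi=\sin^2(x/4)$ omits $[1,\infty)$ when $|\Re x|<2\pi$. It
satisfies $\dot\chi=2\lambda_0\chi(1-\chi)$ and $\cos x=1-8\chi(1-\chi)$. Let
$a=\lambda_j/\lambda_0$, and define $b>0$ by $b(b+1)=2l_0^2/l_j^2$. The equation
for $f_j$, as a function of $\chi$, is hypergeometric:
\[
\chi(1-\chi)f''+(1+a-2\chi)f'+b(b+1)f=0 .
\]
For $j=0$ we have $a=b=1$ and take $f=1-\chi$. For $j\ge1$ we have $b<1$ and
$b^2<2l_0^2/l_j^2<a^2$, and we take Euler's integral
\[
f=\int_0^1t^b(1-t)^{a-b-1}(1-t\chi)^b\,dt .
\]
It is positive for real $\chi<1$. For non-real $\chi$ the imaginary part of the
integrand has constant sign, because $0<b<1$. So $f$ has no zeros.

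The function $\beta_j$ is even and solves $\lambda_0\psi\beta_j'+\beta_j^2=Q_j$.
Subtracting this equation at $x-2\pi$ from the one at $x$ gives \eqref{B}. For
$j\ge1$ and real $x$ we have $Q_j>0$. Hence $E_j$ is positive, strictly convex and
tends to $0$ at $-\infty$, so $\dot E_j>0$. Thus $B_j(\pi)=2\beta_j(\pi)>0$, and
a non-zero solution of the linear equation \eqref{B} cannot vanish.
\end{proof}

For $\nu>0$ let $\mathfrak E_\nu$ be the space of continuous
$\eta:(-\infty,0]\to\C^{n+1+m}$ with finite norm
$\|\eta\|_\nu=\sup e^{-\nu t}|\eta(t)|$.

\begin{lemma}\label{green}
Fix $\nu>0$ different from all $\lambda_j$. Let $x\in\Sigma_{T_0,\rho_0}$ and
$g\in\mathfrak E_\nu$, and prescribe $\eta_j(0)=h_j$ for those $j$ with
$\lambda_j>\nu$. Then $\ddot\eta-Q(x^t)\eta=g$ has exactly one such solution in
$\mathfrak E_\nu$. With constants depending also on $\nu$,
\[
\|\eta\|_\nu+\|\dot\eta\|_\nu\lesssim|h|+\|g\|_\nu,\qquad
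|\eta_\varphi(0)|+|\dot\eta_\varphi(0)|+|\dot\eta_j(0)-\beta_j(x)\eta_j(0)|
\lesssim\|g\|_\nu\quad(0\le j\le m).
\]
\end{lemma}

\begin{proof}
Consider one component. Let $(E,\lambda)=(E_j,\lambda_j)$, or $(1,0)$ for a
component of $\eta_\varphi$. By Lemma \ref{lin}, $|E(t)|$ is comparable with
$e^{\lambda t}$. The equation reads
$\frac{d}{dt}(E\dot\eta-\dot E\eta)=Eg$, and in $\mathfrak E_\nu$ it is equivalent
to
\[
\frac{d}{dt}\Big(\frac{\eta}{E}\Big)=\frac1{E^2}\int_{-\infty}^tEg\,dt'
=O\big(e^{(\nu-\lambda)t}\|g\|_\nu\big).
\]
Integrate from $-\infty$ if $\lambda<\nu$, and from $0$ if $\lambda>\nu$.
\end{proof}

\section{Persistence theory}\label{pers}

\subsubsection*{Notation}
From now on $\mu$ ranges over the complex disc \eqref{small}. Everything we
construct is holomorphic in $\mu$ and real for real values of the arguments. The
constant $c_1$ is decreased finitely many times. All errors will be measured by
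\[
\kappa=r^2/\Delta,\qquad\text{for which}\quad r^2\lesssim\kappa\le c_1r,\quad
|\mu|/\Delta\lesssim\kappa .
\]
Since $\hat\mu=\kappa|\mu|/(r\varsigma)^2$, the Schwarz lemma in $\mu$ gives:
\begin{equation}\label{schwarz}
\text{a quantity that is $O(\kappa)$ and vanishes for $\mu=0$ is $O(\hat\mu)$.}
\end{equation}
For $j=0,\dots,4$ let $\cO_j$ and $\hat\cO_j$ be the domains $\T^n_{\sigma'}\times
\Sigma_{T',\rho'}$ and $\T^n_{\sigma'}\times\hat\Pi_{T',\rho'}$ with
\[
(\sigma',T',\rho')=(1-j/4)(\sigma,T,\rho)+(j/4)(\sigma_0,T_0,\rho_0).
\]
Each of them contains a $c\Delta$-neighborhood of its predecessor. Let
$D=\spr{\omega}{\partial_\theta}$, and let
$\beta=\operatorname{diag}(\beta_1,\dots,\beta_m)$.

\subsubsection*{The torus}
\begin{theorem}\label{torus}
There is $c>0$ such that for $|\mu|<c(\varsigma\delta)^2$ the equation
\begin{equation}\label{K}
D^2K+\nabla P(K)=0
\end{equation}
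has a solution $K(\theta)=(\theta+u(\theta),w(\theta))$, holomorphic in $\mu$ and
in $\theta\in\T^n_{\sigma_0-\delta/4}$, with $|\partial u|\le1/2$ and
\[
|u|\lesssim\frac{|\mu|}{\varsigma^2\delta},\qquad
|Du|\lesssim\frac{|\mu|}{\varsigma\delta},\qquad |w|+|Dw|\lesssim|\mu| .
\]
The torus $\cT=\{(\q,\dot\q)=(K,DK)\}$ is isotropic.
\end{theorem}

The proof is in Section \ref{kam}. By \eqref{K}, $\cT$ is filled with the orbits
$K(\theta+\omega t)$. Under \eqref{small} the theorem applies, and $u,Du,w,Dw$ are
all $O(\kappa)$. The energy is constant on $\cT$. Averaging it over $\theta$
removes the term $\spr{\omega}{Du}$ and shows that it is
$O(|Du|^2+|\mu|)=O(\mu)$.

\subsubsection*{The whiskers}
\begin{theorem}\label{whisk}
On $\cO_2\times\B_{2r}$ there are holomorphic vector fields
\begin{equation}\label{v}
\vv^u=\big(\omega,\lambda_0\psi(x),\beta(x)z\big)+O(\kappa),\qquad
\vv^s=\big(\omega,-\lambda_0\psi(x),-\beta(x)z\big)+O(\kappa)
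\end{equation}
whose graphs $\cW^{u,s}=\{\dot\q=\vv^{u,s}(\q)\}$ are invariant and Lagrangian.
For $\mu=0$ they do not depend on $\varphi$, and the error terms vanish in the
$\varphi$-component and on $z=0$. The orbit through a point of $\cW^u$ (of
$\cW^s$) tends exponentially to an orbit on $\cT$ as $t\to-\infty$ (as
$t\to+\infty$), and satisfies $X(t)=(x^{-|t|},0)+O(r)$ for $t\le0$ (for $t\ge0$).
There are invariant $(n+1)$-dimensional cylinders with
$\cT\subset\cC^{u,s}\subset\cW^{u,s}$, on which $z=O(\hat\mu)$. The torus $\cT$ is
partially hyperbolic.
\end{theorem}

\begin{proof}
Equation \eqref{K} is even in $\omega$. So the stable objects are obtained from
the unstable ones for $-\omega$, with the same $K$, by reversing time. We treat
the unstable ones.

\smallskip
{\em The boundary value problem.} Fix $0<\nu_1<\min\lambda_j$ and
$\nu_2\in[\nu_1,\lambda_0)$ with $\nu_2>\lambda_1,\dots,\lambda_m$. Let $\nu$ be
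either of them. Given $(\theta,x,z)\in\cO_3\times\B_{2r}$, we seek a solution of
\eqref{newton} on $t\le0$ of the form
\begin{equation}\label{ansatz}
\q(t)=K^t+\gamma^t+\eta(t),\qquad K^t=K(\theta+\omega t),\quad
\gamma^t=(0,x^t,0),\quad\eta\in\mathfrak E_\nu .
\end{equation}
For $\nu=\nu_1$ we prescribe $X(0)=(x,z)$. For $\nu=\nu_2$ we prescribe only
$x_0(0)=x$. These are data of the kind allowed in Lemma \ref{green}, with
$h=O(r)$ and $h=O(\kappa)$ respectively. The equation is
$\ddot\eta-Q(x^t)\eta=N(\eta)$, where
\begin{align*}
-N(\eta)={}&\big[\nabla U(\gamma^t+\eta)-\nabla U(\gamma^t)+Q(x^t)\eta\big]\\
&+\big[\nabla U(K^t+\gamma^t+\eta)-\nabla U(K^t)-\nabla U(\gamma^t+\eta)\big]
+\mu\big[\nabla V(\q)-\nabla V(K^t)\big].
\end{align*}
Let $\|\eta\|_\nu<R=\sqrt{r\Delta}$. Note that $r/R=R/\Delta\le\sqrt{c_1}$. Then
$\q(t)$ and $K^t$ stay in the domain of $V$, at distance at least $c\Delta$ from
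its boundary. We claim that
\begin{equation}\label{N}
\|N(\eta)\|_\nu\lesssim\|\eta\|_\nu^2+\kappa .
\end{equation}
The first bracket is $O(|\eta|^2)$. The function $U$ depends on $X$ only and
$\nabla U(0)=0$, so the second is $O(|w||\gamma^t+\eta|)=O(\kappa e^{\nu t})$. The
third is $O(1/\Delta)$ by Cauchy's estimate, which is enough on a fixed interval
$-t_0\le t\le0$. For $t\le-t_0$ the $X$-components of $\q(t)$ and $K^t$ lie in a
fixed small ball about $0$. There $|\partial_X\nabla V|\lesssim\Delta^{-1}$ and
$|\partial_\varphi\nabla V|\lesssim\Delta^{-2}$, while $\q(t)-K^t$ has
$X$-component $O(e^{\nu t})$ and $\varphi$-component $O(\Delta e^{\nu t})$. So the
third bracket is $O(e^{\nu t}/\Delta)$ for all $t\le0$, and \eqref{N} follows.

Lemma \ref{green} turns the problem into a fixed point equation for a holomorphic
map on the ball $\|\eta\|_\nu<R$. This map is bounded by
$C(r+R^2+\kappa)\lesssim r$, hence by $R/4$. By Proposition \ref{fix} there is
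exactly one solution in the ball. It is holomorphic in $(\theta,x,z,\mu)$, and
$\|\eta\|_\nu\lesssim r$. Therefore $\|N(\eta)\|_\nu\lesssim\kappa$.

\smallskip
{\em Invariance.} For each $\nu$ we have obtained a family of orbits. If $\q(t)$
belongs to it, then so does $\q(t+t_1)$ for small $t_1<0$, with parameters
$\theta+\omega t_1$ and $X(t_1)$. Indeed, by \eqref{contr} its remainder $\eta$ is
still in the ball, and uniqueness applies. In the same way $K^t$ belongs to both
families, with $X(0)=w(\theta)$ and $\eta=-\gamma^t$.

\smallskip
{\em The graph.} Take $\nu=\nu_1$. By Lemma \ref{green},
\[
\q(0)=\big(\theta+O(\kappa),x,z\big),\qquad
\dot\q(0)=\big(\omega,\lambda_0\psi(x),\beta(x)z\big)+O(\kappa).
\]
Given $(\varphi,x,z)\in\cO_2\times\B_{2r}$, Proposition \ref{fix} on the ball
$|\theta-\varphi|<r$ yields a unique $\theta$ with $\q(0)=(\varphi,x,z)$. Define
$\vv^u(\varphi,x,z)=\dot\q(0)$. For $\mu=0$ the rotators decouple, so
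$\eta_\varphi=0$, and $\eta=0$ if also $z=0$.

The pull-back of the symplectic form under
$(\theta,x,z)\mapsto(\q(t),\dot\q(t))$ does not depend on $t$. This map differs
from $(K,DK)(\theta+\omega t)$ by $O(e^{\nu t})$. By Cauchy's estimate, their first
derivatives also approach each other as $t\to-\infty$. Since $\cT$ is isotropic,
the pull-back is zero. So $\cW^u$ is Lagrangian.

\smallskip
{\em The cylinder.} Take $\nu=\nu_2$. Now
$\|\eta\|_{\nu_1}\le\|\eta\|_{\nu_2}\lesssim\kappa$. By uniqueness these orbits
form the subfamily of the first family in which $z$ is a holomorphic function of
$(\theta,x)$. This function is $O(\kappa)$ and vanishes for $\mu=0$. The initial
points lying in $\cW^u$ form $\cC^u$.

\smallskip
{\em Hyperbolicity.} Differentiate the first family in $(x,z)$, at fixed $\theta$,
along the orbit $K^t$. This gives an invariant bundle of rank $1+m$ over $\cT$
which is contracted uniformly and exponentially in negative time. The stable
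family gives one that is contracted in positive time. The remaining $2n$
directions are those tangent to $\cT$ and their symplectic duals, and are neutral.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}\label{concl}

\subsubsection*{Claim (i)}
By Theorem \ref{whisk} the forms $d\cS^{u,s}=G\vv^{u,s}-(\omega,0)$ are closed. We
normalize $\cS^{u,s}(0)=0$. The domain $\cO_2\times\B_{2r}$ retracts onto $\T^n$,
and both graphs contain $\cT$. Hence $\xi^u$ and $\xi^s$ are both given by the
periods of $\spr{\p}{d\q}$ on $\cT$, and they are equal. Let $\cS^{u,s}_\gamma$ be
the value of $\cS^{u,s}$ at $\mu=0$. By \eqref{v} and \eqref{schwarz},
$d\cS^{u,s}_\mu=O(\hat\mu)$, and integration gives $\cS^{u,s}_\mu=O(\hat\mu)$. The
cylinders are isotropic because they lie in Lagrangian manifolds. The other
assertions of (i) are in Section \ref{pers}.

\subsubsection*{Claims (ii) and (iii)}
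Since $x(s)-2\pi=-x(-s)$, the function $\cD$ is defined for
$(\varphi,s,z)\in\hat\cO_2\times\B_{2r}$. It is periodic in $\varphi$ because
$\xi^u=\xi^s$. For $\mu=0$ and $z=0$ we have
$\cS_\gamma^{u,s}=\pm4l_0^{3/2}(1-\cos(x/2))$, and both $\cD$ and $d\cD$ vanish.
Below, $\vv^s$ is evaluated at $(\varphi,x-2\pi,z)$, so that
$d\cD=G(\vv^u-\vv^s)$.

Both whiskers have the energy of $\cT$, and $P$ is $2\pi$-periodic in $x$. So
\eqref{newton} gives $\spr{G\vv^u}{\vv^u}=\spr{G\vv^s}{\vv^s}$, that is,
\begin{equation}\label{char}
d\cD(\vv)=0,\qquad \vv=\tfrac12(\vv^u+\vv^s).
\end{equation}
Pass to the coordinates $(\varphi,s,\zeta)$, where
$\zeta_j=l_jB_j(x)^{1/2}z_j$. By Lemma \ref{lin} they are valid on
$\hat\cO_2\times\B_{4r'}$ with $r'=cr$. In them \eqref{v} and \eqref{B} give
\begin{equation}\label{flat}
\vv=(\omega,\lambda_0,0)+\vv_1,\quad \vv_1=O(\kappa),\qquad
d\cD=(0,0,\zeta)+O(\kappa).
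\end{equation}

We first straighten $\vv$. Let $\cL=D+\lambda_0\partial_s$, and let $\mathcal I$
be its bounded right inverse on $\hat\cO_1$ from Proposition \ref{inv}. For each
$\zeta\in\B_{3r'}$ consider the equation
\[
g=\mathcal I\big[\vv_1\big((\theta,s,\zeta)+g\big)\big]
\]
in the ball $|g|<r'$ of bounded holomorphic maps on $\hat\cO_1$. Its right-hand
side is $O(\kappa)$, so Proposition \ref{fix} gives a solution $g=O(\kappa)$,
holomorphic in $\zeta$. The map $\Phi=\mathrm{id}+g$ satisfies
$\cL\Phi=\vv\circ\Phi$. By \eqref{char}, the function $\tilde\cD=\cD\circ\Phi$
satisfies $\cL\tilde\cD=0$.

Next we eliminate $\zeta$. On $\B_{2r'}$ Cauchy's estimate gives
$\partial_\zeta g=O(\kappa/r)$. With \eqref{flat} this yields
$\partial_\zeta\tilde\cD=\zeta+O(\kappa)$. By Proposition \ref{fix}, the equation
$\partial_\zeta\tilde\cD=0$ has a unique solution $\zeta=Z(\theta,s)=O(\kappa)$.
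Applying $\cL$ to this equation gives
$\partial^2_\zeta\tilde\cD\cdot\cL Z=0$. Here
$\partial^2_\zeta\tilde\cD=\mathrm{id}+O(\kappa/r)$, so $\cL Z=0$. Therefore
\begin{equation}\label{Gamma}
\Gamma(\theta,s)=\Phi(\theta,s,Z(\theta,s))=(\theta,s,0)+O(\kappa)
\qquad\text{satisfies}\qquad\cL\Gamma=\vv\circ\Gamma .
\end{equation}
For $\mu=0$ both $\vv_1$ and $d\cD$ vanish on $\zeta=0$. By uniqueness we then
have $g|_{\zeta=0}=0$, $Z=0$ and $\Gamma=(\theta,s,0)$.

Now write $\Gamma$ in the coordinates $(\varphi,s,z)$ and define the chart by
\[
(\varphi,s,z)=\Gamma(\varphi',s')+(0,0,z'),\qquad x'=x(s').
\]
By \eqref{schwarz} it is $O(\hat\mu)$-close to the identity. On a convex
neighborhood of the closure of $\hat\cO_0\times\B_r$ its derivative is
$\mathrm{id}+O(\kappa/\Delta)$, so it is injective there. By \eqref{Gamma}, the
field $\vv$ coincides with $\cL$ on $z'=0$. Hence $\vv=\cL+\sum_jz_j'L_j'$ for some
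holomorphic vector fields $L_j'$. Since $\partial_{s'}=\psi(x')\partial_{x'}$,
equation \eqref{char} becomes \eqref{pde}. This proves (ii).

In the old coordinates $\cD=\cD_\gamma+O(\hat\mu)$, by (i). The same holds in the
new ones, because $d\cD$ is bounded. Also $\cD_\gamma=O(|z|^2)$, since
$\cD_\gamma$ and $d\cD_\gamma$ vanish on $z=0$ and $d\cD_\gamma=O(r)$ on
$\B_{2r}$. On $z'=0$ equation \eqref{pde} reads $\cL\cD_0=0$. So
$\cD_0=\fS(\varphi'-\omega s'/\lambda_0)$ with $\fS(\alpha)=\cD(\Gamma(\alpha,0))$.
This proves (iii).

\subsubsection*{Claim (iv)}
Let $\mu$ be real and let $\alpha\in\T^n$ be a critical point of $\fS$. For
$|\lambda_0t|<T$ consider the point with $(\theta,s)=(\alpha+\omega t,\lambda_0t)$
and $\zeta=Z(\theta,s)$. There $\partial_\zeta\tilde\cD=0$, hence
$\partial_\theta\tilde\cD=d\fS(\alpha)=0$. Then $\partial_s\tilde\cD=0$ too, as
$\cL\tilde\cD=0$. The derivative of $\Phi$ is invertible, so $d\cD=0$ along the
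curve $\Gamma(\alpha+\omega t,\lambda_0t)$. On this curve $\vv^u=\vv^s=\vv$. By
\eqref{Gamma} it is therefore an arc of an orbit $\q_\alpha(t)$ lying in both
whiskers.

Different critical points give different orbits. Indeed, by Theorem \ref{whisk}
the $x$-component of $\q_\alpha(t)$ is $x(\lambda_0t)+O(r)$ for all real $t$. If
$\q_\alpha(t)=\q_{\alpha'}(0)$, this forces $t=O(r)$. Injectivity of $\Gamma$ then
gives $t=0$ and $\alpha=\alpha'$.

By the Lusternik--Schnirelmann theorem, a smooth function on $\T^n$ has at least
$n+1$ critical points. Theorem \ref{whisk} covers both branches of $\gamma$, so we
may repeat this section with $-x(s)$ and $x+2\pi$ in place of $x(s)$ and $x-2\pi$.
This gives $n+1$ further orbits, along which $x$ turns in the opposite direction.
\hfill$\Box$

\section{Proof of Theorem \ref{torus}}\label{kam}

Rescale $x_j$ by $l_j$, so that $G$ becomes the identity. Then
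$\nabla U(w)=-\Lambda^2w+O(|w|^2)$ with
$\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_m)$. We work with bounded
holomorphic functions on strips $\T^n_{\sigma'}$, $\sigma'\le\sigma_0-\delta/16$,
with the supremum norm $|\cdot|_{\sigma'}$. The mean of $f$ over $\T^n$ is
$\langle f\rangle$, and $\partial=\partial_\theta$.

\subsubsection*{Elimination of the hyperbolic variables}
The operator $D^2-\Lambda^2$ has the inverse
\[
\mathcal Gf(\theta)=-\frac12\Lambda^{-1}\int_{-\infty}^{\infty}
e^{-\Lambda|t|}f(\theta+\omega t)\,dt .
\]
The operators $\mathcal G$, $D\mathcal G$ and
$D^2\mathcal G=\mathrm{id}+\Lambda^2\mathcal G$ are bounded on every strip,
uniformly in $\omega$. The $X$-component of \eqref{K} reads
\[
w=-\mathcal G\big[\nabla U(w)+\Lambda^2w+\mu V_X(\theta+u,w)\big].
\]
For $|u|<\delta/32$, Proposition \ref{fix} on a small fixed ball solves it on the
strip where $u$ is given. The solution $w=w[u]$ is holomorphic in $(u,\mu)$, and
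$|w|+|Dw|\lesssim|\mu|$. It remains to solve
\begin{equation}\label{F}
F(u):=D^2u+\mu V_\varphi(\theta+u,w[u])=0 .
\end{equation}
The second term is holomorphic in $u$ and $O(|\mu|/\delta)$ on the ball
$|u|<\delta/32$. By Cauchy's estimate, for $|u|\le\delta/64$ and
$|\hat u|\le\delta/128$,
\begin{equation}\label{taylor}
|F(u+\hat u)-F(u)-F'(u)\hat u|\lesssim|\mu|\delta^{-3}|\hat u|^2 .
\end{equation}

\subsubsection*{The linearized equation}
Let $|u|\le\delta/64$ and $|\partial u|\le c_0$, where $c_0$ is a small constant.
Put $K=(\theta+u,w[u])$ and $F=F(u)$, and let
\[
A=\mathrm{id}+\partial u,\qquad J=\partial K=(A,\partial w),\qquad
L=D^2+P''(K),\qquad \Omega=J\tr DJ-(DJ)\tr J .
\]
Differentiating $D^2K+\nabla P(K)=(F,0)$ gives $LJ=(\partial F,0)$. Since $P''$
is symmetric,
\begin{equation}\label{Om}
D\Omega=A\tr\partial F-(\partial F)\tr A,\qquad\langle\Omega\rangle=0,\qquad
\langle A\tr F\rangle=0 .
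\end{equation}
The two means vanish because
$\Omega_{ij}=\partial_j\spr{\partial_iK}{DK}-\partial_i\spr{\partial_jK}{DK}$ and
\[
A\tr F=D(J\tr DK)+\partial\big(P(K)-\tfrac12\spr{DK}{DK}\big).
\]

The $XX$-block of $L$ is $L_X=D^2-\Lambda^2+O(\mu)$. By a Neumann series, the
equation $L_Xb=f_1+Df_2$ has a unique bounded solution, and
$|b|+|Db|\lesssim|f_1|+|f_2|$. In particular
$L_X\partial w=-\mu V_{X\varphi}A$ gives
$|\partial w|+|D\partial w|\lesssim|\mu|/\delta$, with no loss of domain.

We look for a correction $\hat u=Aa$. Let $v=Da$, and define $b$ by
\[
L_Xb=-D(\partial w\,v)-(D\partial w)v,\qquad\text{so that}\quad
|b|+|Db|\lesssim|\mu|\delta^{-1}|v| .
\]
We have $L(Ja)=(\partial F\,a,0)+2(DJ)v+JDv$. The choice of $b$ makes the
$X$-component of $LY$ vanish for $Y=Ja+(0,b)$. Hence $Y$ is the variation of $K$
caused by $\hat u$, and $LY=(F'(u)\hat u,0)$. Multiply this by $J\tr$, using
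\begin{align*}
J\tr L(Ja)&=A\tr\partial F\,a+D(J\tr Jv)+\Omega v,\\
J\tr L(0,b)&=(LJ)\tr(0,b)+D\big((\partial w)\tr Db-(D\partial w)\tr b\big),
\end{align*}
and $(LJ)\tr(0,b)=0$. We obtain
\begin{equation}\label{key}
A\tr F'(u)\hat u=D\mathcal Mv+\Omega v+A\tr\partial F\,a,\qquad
\mathcal Mv=J\tr Jv+(\partial w)\tr Db-(D\partial w)\tr b .
\end{equation}
As $b$ is linear in $v$, $\mathcal M$ is a linear operator. For small $c_0$ and
$|\mu|/\delta$ it satisfies $\|\mathcal M-\mathrm{id}\|\le1/4$ on every strip
contained in that of $u$.

\subsubsection*{The iteration}
Suppose the above bounds on $u$ hold on $\T^n_{\sigma'}$. Let $e=|F|_{\sigma'}$,
and for a step $h\le\delta$ with $3h<\sigma'$ let
\[
\varsigma_h=\min(1,\vartheta)h^\tau,\qquad\epsilon=e/(\varsigma_h^2h).
\]
By \eqref{Om} and Proposition \ref{rus}, $D^{-1}(A\tr F)$ is defined. On
$\T^n_{\sigma'-h}$ solve, by a Neumann series,
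\[
v=-D^{-1}(A\tr F)-(\mathcal Mv-v)+\langle\mathcal Mv-v\rangle .
\]
Then $\langle v\rangle=0$ and $D\mathcal Mv=-A\tr F$. Put $a=D^{-1}v$ and
$\hat u=Aa$. By \eqref{key},
\[
F+F'(u)\hat u=(A\tr)^{-1}\Omega v+\partial F\,a .
\]
Proposition \ref{rus}, Cauchy's estimate and \eqref{Om} give on
$\T^n_{\sigma'-2h}$
\[
|v|\lesssim e/\varsigma_h,\qquad |a|\lesssim e/\varsigma_h^2,\qquad
|\partial F|\lesssim e/h,\qquad|\Omega|\lesssim e/(\varsigma_hh).
\]
Together with \eqref{taylor}, for small $\epsilon$ this yields on
$\T^n_{\sigma'-3h}$
\begin{equation}\label{step}
|\hat u|\lesssim h\epsilon,\qquad|\partial\hat u|\lesssim\epsilon,\qquad
|F(u+\hat u)|\lesssim\big(\varsigma_h^2h+|\mu|\delta^{-3}h^2\big)\epsilon^2
\lesssim\varsigma^2h\,\epsilon^2 .
\end{equation}

Start with $u_1=0$ on the strip of width $\sigma_0-\delta/16$, and use
$h_j=2^{-j}\delta/48$ at the $j$th step. The widths decrease to
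$\sigma_0-\delta/8$. Since $|F(0)|\lesssim|\mu|/\delta$, \eqref{step} gives
\[
\epsilon_1\lesssim|\mu|/(\varsigma\delta)^2,\qquad
\epsilon_{j+1}\le C4^{j\tau}\epsilon_j^2 .
\]
If $\epsilon_1$ is small enough, then by induction
$\epsilon_j\le(2\cdot4^\tau)^{1-j}\epsilon_1$, $|u_j|\lesssim\delta\epsilon_1$ and
$|\partial u_j|\lesssim\epsilon_1$. So the conditions $|u_j|\le\delta/64$ and
$|\partial u_j|\le c_0$ persist. The $u_j$ converge, uniformly in $\theta$ and
$\mu$, to a solution $u$ of \eqref{F} with $|u|\lesssim|\mu|/(\varsigma^2\delta)$.
Each $u_j$ is holomorphic in $\mu$ and real for real arguments, hence so is $u$.

Finally, $D(Du)=O(|\mu|/\delta)$ by \eqref{F}, so Proposition \ref{rus} gives the
bound for $Du$ on $\T^n_{\sigma_0-\delta/4}$. For $F=0$, \eqref{Om} gives
$\Omega=0$. Since $\Omega$ is, up to sign, the matrix of the symplectic form
restricted to $\cT$, the torus is isotropic. \hfill$\Box$

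\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

We collect three general facts. The first is an easy case of the Earle--Hamilton
theorem \cite{EH}. In all our applications the map is bounded, and is holomorphic
after evaluation at each point $t$, $\theta$ or $(\theta,s)$. It is therefore
holomorphic as a map of Banach spaces.

\begin{proposition}\label{fix}
Let $\mathcal F$ be a holomorphic map of the ball $\|y\|<R$ of a complex Banach
space into that space, with $\|\mathcal F\|\le R/4$. Then $\mathcal F$ has exactly
one fixed point. It depends holomorphically on any parameters on which
$\mathcal F$ does, and it is real if $\mathcal F$ is.
\end{proposition}

\begin{proof}
Every fixed point lies in the ball $\|y\|\le R/4$. This ball is mapped into
itself, and on it $\|d\mathcal F\|\le1/3$ by Cauchy's estimate. So the iterates of
$0$ converge, uniformly in the parameters, to the only fixed point.
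\end{proof}

The second fact and its proof are R\"ussmann's \cite{Ru}.

\begin{proposition}\label{rus}
Assume \eqref{dio}. If $\langle f\rangle=0$ and $0<h<\sigma'$, the zero mean
solution of $Dg=f$ satisfies
$|g|_{\sigma'-h}\lesssim\vartheta^{-1}h^{-\tau}|f|_{\sigma'}$.
\end{proposition}

\begin{proof}
The numbers $\spr{k}{\omega}$ with $|k|\le N$ include $0$ and are
$\vartheta(2N)^{-\tau}$-separated. Hence
$\sum_{0<|k|\le N}\spr{k}{\omega}^{-2}\le4\vartheta^{-2}(2N)^{2\tau}$. Integrating
against $2he^{-2hN}dN$ gives
\[
\sum_{k\ne0}e^{-2h|k|}\spr{k}{\omega}^{-2}\lesssim\vartheta^{-2}h^{-2\tau}.
\]
Parseval's identity near the $2^n$ tori $\Im\theta_j=\pm\sigma'$ gives
$\sum|f_k|^2e^{2\sigma'|k|}\le2^n|f|^2_{\sigma'}$. Now apply the Cauchy--Schwarz
inequality to the Fourier series of $g$.
\end{proof}

In \cite{Sa} the operator $\cL$ is inverted one Fourier mode at a time. We use
instead the classical device of writing down a smooth solution and correcting it
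by a Cauchy--Pompeiu integral. Cauchy type integrals play a similar role for
difference equations in the work of Lazutkin and Gelfreich, see \cite{Ge}.

\begin{proposition}\label{inv}
Let $T'\le T_0$ and $\rho'\le\rho_0$. On bounded holomorphic functions on
$\T^n_{\sigma'}\times\hat\Pi_{T',\rho'}$, the operator
$\cL=D+\lambda_0\partial_s$ has a right inverse $\mathcal I$ which preserves real
functions and satisfies $\sup|\mathcal If|\lesssim\sup|f|$, uniformly in
$\omega\in\R^n$.
\end{proposition}

\begin{proof}
Dividing by $\lambda_0$, we may assume $\lambda_0=1$. Put
\[
\mathcal If(\theta,s)=\int_{-\Re s}^0f(\theta+\omega t,s+t)\,dt
-\frac1{2\pi}\int_{-\rho'}^{\rho'}\!\int_{-\infty}^{\infty}
\frac{e^{-(s-a-ib)^2}}{s-a-ib}\,f(\theta-\omega a,ib)\,da\,db .
\]
The argument $\theta$ is shifted by real vectors only, and the kernel is
integrable uniformly in $s$. So both terms are continuous, holomorphic in $\theta$
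and $O(\sup|f|)$.

The $\partial_{\bar s}$-derivative of the first term is
$\frac12f(\theta-\omega\Re s,i\Im s)$. That of the second is the opposite, because
$1/(\pi s)$ is a fundamental solution of $\partial_{\bar s}$. So $\mathcal If$ is
holomorphic.

Along the real flow $(\theta+\omega t,s+t)$ the first term has derivative $f$. The
second is constant, as the substitution $a\to a+t$ shows. Hence
$\cL\mathcal If=f$. The substitution $b\to-b$ shows that $\mathcal If$ is real if
$f$ is.
\end{proof}

\end{document}
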